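\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Us}{U^\sharp}
\newcommand{\Vs}{V^\sharp}

\title{\textbf{Propagation speed along a line with fast diffusion\\ for arbitrary reactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population living in a strip or a half-plane bounded by a road with diffusion coefficient $D$. For Fisher-KPP reactions, and for ignition reactions in a reflecting strip, the speed of propagation is known to grow like $\sqrt D$. We determine the effect of a fast road for every $C^1$ reaction. The speed of each level of the solution equals $\ell\sqrt D$ up to an explicit error independent of $D$, and an equal-area rule decides whether $\ell$ is positive. Hence the speed either grows like $\sqrt D$ or stays bounded, and both cases occur. For bistable reactions in the half-plane we compute the critical exchange rate which separates them. It is infinite when the Allee effect is strong enough: the population still invades, but no road can raise its speed above a fixed constant. The method also gives the speed of fronts in strong shear flows up to a bounded error.
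\end{abstract}

\section{Introduction}\label{sec1}

The system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t-Du_{xx}=\mu\,(v(x,0,t)-u) & \text{for } x\in\R,\ t>0,\\
v_t-d\Delta v=f(v) & \text{for } (x,y)\in\Omega,\ t>0,\\
-dv_y(x,0,t)=\nu\,(u-v(x,0,t)) & \text{for } x\in\R,\ t>0,\\
\B v(x,L,t)=0 & \text{for } x\in\R,\ t>0
\end{array}\right.
\end{equation}
describes a population with density $v$ in a \emph{field} $\Omega=\R\times(0,L)$ and density proportional to $u$ on a \emph{road} placed at $y=0$. The constants $D,d,\mu,\nu$ are positive and $0<L\le\infty$. The far side of the field is either hostile, $\B v=v$, or reflecting, $\B v=v_y$. If $L=\infty$ the last line is dropped.

The model was introduced by Berestycki, Roquejoffre and Rossi \cite{BRR} in the half-plane and was studied by Tellini \cite{T} in the hostile strip; their road density is $\nu u/\mu$. These papers take $f$ of Fisher-KPP type and prove that the asymptotic speed of propagation satisfies
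\begin{equation}\label{law}
c^*(D)\sim\ell\sqrt D\quad\text{as } D\to\infty,\qquad\text{with }\ell>0.
\end{equation}
In \cite{T} the strip must be wide enough for persistence and $f(s)/s$ must be nonincreasing, since otherwise there may be several positive steady states. Related results in cylinders are in \cite{RTV,BGT}. In all these works the speed is computed from the linearization at $0$. Dietrich \cite{Die} asked whether \eqref{law} is robust, and established it for ignition reactions in the reflecting strip by a compactness argument for travelling waves; see \cite{DR} for the corresponding Cauchy problem. To our knowledge, \eqref{law} has been neither proved nor disproved for other reactions. This leaves out the strong Allee effect, that is, a negative growth rate at low density.

In this work we decide when \eqref{law} holds. We only assume that
\begin{equation}\label{f}
f\in C^1([0,1]),\qquad f(0)=f(1)=0,\qquad f\not\equiv0,
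\end{equation}
we consider solutions with values in $[0,1]$, and we set
\[
M:=\max f'-\min f',\qquad K:=2\sqrt{dM}.
\]
In this generality different levels of a solution may travel at different speeds, which leads to the following notion.

\begin{definition}\label{def}
The \emph{step solution} of \eqref{sys} is the one with $u=v=\one_{\{x<0\}}$ at $t=0$. It is nonincreasing in $x$. The \emph{lower and upper speeds} of the level $s\in[0,1)$ are
\[
c^-(s,D):=\sup\Big\{c>0:\liminf_{t\to\infty}u(ct,t)>s\Big\},\qquad
c^+(s,D):=\sup\Big\{c>0:\limsup_{t\to\infty}u(ct,t)>s\Big\},
\]
where $u$ is the road component of the step solution and $\sup\emptyset=0$.
\end{definition}

In the situations of \cite{BRR,T,Die}, both numbers equal $c^*(D)$ for all the levels below the invading state. As in \cite{T,Die}, the change of variable $x=\sqrt D\,X$ leads formally to the limit problem
\begin{equation}\label{lim}
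u_t-u_{XX}=\mu\,(v(X,0,t)-u),\qquad v_t-dv_{yy}=f(v),
\end{equation}
with the boundary conditions of \eqref{sys}. We denote by $\ell^\pm(s)$ the speeds of its step solution. Our first result is the following.

\begin{theorem}\label{th1}
For every $s\in[0,1)$ the numbers $\ell^\pm(s)$ are finite, and
\[
\big|c^\pm(s,D)-\ell^\pm(s)\sqrt D\big|\le K\qquad\text{for all } D>0.
\]
\end{theorem}

So the speed either grows like $\sqrt D$ or never exceeds $K$, a constant which does not depend on $D,\mu,\nu,L$. To decide between these cases, freeze the road at a density $U\in[0,1]$ and let $V_U$ be the \emph{smallest} solution, with values in $[0,1]$, of
\begin{equation}\label{robin}
-dV''=f(V)\ \text{ in }(0,L),\qquad -dV'(0)=\nu\,(U-V(0)),\qquad \B V(L)=0.
\end{equation}
Define
\begin{equation}\label{G}
g(U):=V_U(0)-U,\qquad G(U):=\int_0^Ug(r)\,dr,\qquad \Us:=\text{the smallest maximizer of $G$ in }[0,1],
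\end{equation}
and $\Vs:=V_{\Us}$. We will see that $(\Us,\Vs)$ is a steady state of \eqref{sys}. The main result of the paper says that the road carries this state, and nothing above it, at speeds of order $\sqrt D$.

\begin{theorem}\label{th2}
The numbers $\ell^-(s)$ and $\ell^+(s)$ are both positive if $s<\Us$, and both vanish if $s\ge\Us$. Moreover:
\begin{itemize}
\item[(i)] for every $0\le s<\Us$ there are $\e,D_0>0$ such that, for $D\ge D_0$,
\[
\liminf_{t\to\infty}\ \inf_{|x|\le\e\sqrt D\,t}u(x,t)>s
\]
whenever the initial datum equals $1$ in a large enough ball centered at the origin, and also whenever $\liminf_{t\to\infty}u\ge\Us$ locally uniformly;
\item[(ii)] for all $D>0$ and $c>K$, every solution whose initial datum vanishes for large $x$ satisfies, locally uniformly in $y$,
\[
\limsup_{t\to\infty}\ \sup_{x\ge ct}u(x,t)\le\Us,\qquad \limsup_{t\to\infty}\ \sup_{x\ge ct}v(x,y,t)\le\Vs(y).
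\]
\end{itemize}
\end{theorem}

In particular, \emph{a fast road produces unbounded speeds if and only if $G$ takes a positive value}. This is the equal-area rule for the scalar equation $U_t=U_{XX}+\mu g(U)$ (compare \cite{FM}). The function $g$ may jump upwards, because a field which is filled slowly from the road stays on its lowest branch of equilibria until that branch ends. Energy is lost at each jump, and this can stop the fast front even though the invasion is energetically favorable. A similar pinning occurs in the nonlocal equation of \cite{BFRW}.

The rule becomes explicit for a strong Allee effect in the half-plane. Let $F(s):=\int_0^sf$ and assume that, for some $\theta\in(0,1)$,
\begin{equation}\label{bist}
L=\infty,\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\quad f'(0)<0,\quad f'(1)<0,\quad F(1)>0.
\end{equation}
Let $\beta\in(\theta,1)$ be the zero of $F$, and let $c_0>0$ be the speed of the planar front of $v_t-dv_{xx}=f(v)$. Set
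\begin{gather}
j_-(s):=\sqrt{-2dF(s)}\quad(0\le s\le\beta),\qquad j_+(s):=\sqrt{2d(F(1)-F(s))}\quad(0\le s\le1),\notag\\
I(\nu):=\int_0^1\min\Big\{j_+(s),\ \min_{0\le r\le\min\{s,\beta\}}\big[\nu(s-r)-j_-(r)\big]\Big\}\,ds.\label{I}
\end{gather}
The function $I$ is increasing and is negative for small $\nu$ (Proposition \ref{prI}). It has a zero, denoted by $\nu_c$, if and only if
\begin{equation}\label{area}
\int_\beta^1\sqrt{F(1)-F(s)}\,ds>\int_0^\beta\sqrt{-F(s)}\,ds.
\end{equation}
Otherwise we set $\nu_c=\infty$. We call a solution \emph{invading} if it converges to $(1,1)$ locally uniformly as $t\to\infty$.

\begin{theorem}\label{th3}
Assume \eqref{bist}. There is $\ell\ge0$, independent of $D$, with the following properties.
\begin{itemize}
\item[(i)] For every $D>0$, every invading solution starting from a continuous, compactly supported datum with values in $[0,1)$ satisfies, as $t\to\infty$,
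\begin{align*}
(u,v)&\to(0,0)\ \text{ uniformly in } |x|\ge ct, &&\text{if } c>\ell\sqrt D+K,\\
(u,v)&\to(1,1)\ \text{ uniformly in } |x|\le ct,\text{ locally in } y, &&\text{if } 0<c<\max\{c_0,\ell\sqrt D-K\}.
\end{align*}
Some of these data give invading solutions for all $D,\mu,\nu$.
\item[(ii)] $\ell>0$ if and only if $\nu>\nu_c$.
\end{itemize}
\end{theorem}

For $f(s)=s(1-s)(s-\theta)$ there is $\theta_c\in(0,1/2)$ such that \eqref{area} holds exactly when $\theta<\theta_c$ (numerically, $\theta_c\approx0.37$). For $\theta_c\le\theta<1/2$ the population invades the half-plane, but its speed stays between $c_0$ and $K$ whatever $D,\mu,\nu$ are. This also shows that the error in Theorem \ref{th1} cannot be replaced by $o(1)$. We do not prove that $c^-=c^+$ for every $f$, and we do not identify a limit of the speed when it stays bounded.

The main tool is an averaging in $x$ which turns monotone solutions of the degenerate problem \eqref{lim} into exact sub- and supersolutions of \eqref{sys}. We do not know of an earlier use of it. It needs no travelling waves and no stability of the steady states. The proof of Theorem \ref{th3} also uses subsolutions of Aronson and Weinberger \cite{AW} and adapts an iteration of Weinberger \cite{W}.

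Section \ref{sec2} collects the preliminary tools. In Section \ref{sec3} we introduce the averaging and prove Theorem \ref{th1}. Sections \ref{sec4} and \ref{sec5} contain the barriers which give Theorem \ref{th2}, and Section \ref{sec6} is devoted to Theorem \ref{th3}. In Section \ref{sec7} we apply the rule to other reactions and treat shear flows.

\section{Preliminary results}\label{sec2}

We extend $f$ by $0$ outside $[0,1]$. Since $\min f'\le0\le\max f'$, the number $M$ is a Lipschitz constant for $f$. A \emph{supersolution} of \eqref{sys} is a bounded pair which is locally Lipschitz up to the boundary for $t>0$, has an a.e.\ limit as $t\downarrow0$, and satisfies \eqref{sys} with $\ge$ in the usual weak sense. \emph{Subsolutions} are defined with $\le$. We need the comparison principle of \cite{BRR} in this weak form.

\begin{proposition}\label{prcp}
A subsolution and a supersolution of \eqref{sys} which are ordered at $t=0$ remain ordered for $t>0$.
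\end{proposition}

\begin{proof}
Let $(w_1,w_2)$ be the subsolution minus the supersolution and let $\zeta=e^{-|x|-y}$. Test the road inequality with $\frac\nu\mu\zeta^2w_1^+$ and the field inequality with $\zeta^2w_2^+$, approximating $\zeta$ by compactly supported functions. The exchange terms add up to
$-\nu\int_{\{y=0\}}\zeta^2(w_1-w_2)(w_1^+-w_2^+)\le0$.
By Young's inequality and $|\nabla\zeta|\le2\zeta$, the quantity
\[
E(t):=\frac\nu\mu\int_{\{y=0\}}\zeta^2(w_1^+)^2+\int_\Omega\zeta^2(w_2^+)^2
\]
satisfies $E(t)\le e^{Ct}E(0)$. Here $E(0)=0$.
\end{proof}

The same proof applies to the field equation alone, with or without the variable $x$, when the function $u$ in the Robin condition is prescribed. We then call $u$ the \emph{input}.

Solutions of \eqref{sys} exist for measurable data with values in $[0,1]$, by the construction in \cite[Appendix A]{BRR} and approximation, and they are classical for $t>0$. The bound on $E$ and parabolic estimates show that, if the data converge a.e., the solutions converge locally uniformly for $t>0$. Also, if $t_n\to\infty$, the translates $(u,v)(x+x_n,y,t+t_n)$ converge along a subsequence to a solution defined for all $t\in\R$. We call it a \emph{limit solution along} $(x_n,t_n)$. Finally, for every $\alpha>0$ the pair
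\begin{equation}\label{exp}
u=v=\min\{1,e^{-\alpha(x-ct)}\},\qquad c=\max\{D\alpha,\ d\alpha+M/\alpha\},
\end{equation}
is a supersolution, so all the speeds $c^\pm(s,D)$ are finite.

\begin{proposition}\label{prlim}
Problem \eqref{lim} has a unique step solution $(u^\infty,v^\infty)$ with values in $[0,1]$. It is nonincreasing in $X$. For every $\tau>0$, the functions $u^\infty_X$, $v^\infty_t$, $v^\infty_y$, $v^\infty_{yy}$ are bounded in $\{t\ge\tau\}$.
\end{proposition}

\begin{proof}
Given $u$, solve for each $X$ the problem for $v(X,\cdot,\cdot)$ with input $u(X,\cdot)$ and datum $\one_{\{X<0\}}$. Then compute a new $u$ from the first equation by Duhamel's formula. This map preserves the bounds $0$ and $1$ and the monotonicity in $X$. By comparison, two inputs which differ by at most $\eta$ up to time $t$ give fields which differ by at most $\eta e^{Mt}$. Hence Picard's iteration converges to the unique fixed point. The source in Duhamel's formula is bounded. So, for $t\ge\tau/2$, $u^\infty_X$ is bounded and $u^\infty$ is H\"older continuous in $t$ with any exponent less than $1$, uniformly in $X$. Schauder estimates in $(y,t)$ give the remaining bounds.
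\end{proof}

We now turn to \eqref{robin}. The $x$-independent solution $w(y,t;U)$ of the field equation with constant input $U$ and zero datum is nondecreasing in $t$ and $U$, and lies below every nonnegative solution of \eqref{robin}. Its limit as $t\to\infty$ is therefore $V_U$. In particular $V_U$ exists and is nondecreasing in $U$, $V_0=0$, and $\nu g(U)=dV_U'(0)$.

\begin{proposition}\label{prV}
\begin{itemize}
\item[(i)] There are functions $h_n(U,y)$, Lipschitz in $U$ with constant $e^{Mn}$, such that $h_n(U,y)\uparrow V_U(y)$ as $n\to\infty$ and every solution of \eqref{sys} satisfies
\begin{equation}\label{window}
u\ge U\ \text{ in }[x-n,x+n]\times[t-n,t]\quad\Longrightarrow\quad v(x,y,t)\ge h_n(U,y).
\end{equation}
\item[(ii)] We have $g(\Us)=0$, so $(\Us,\Vs)$ is a steady state. If $\Us<1$, then $V_U\to\Vs$ locally uniformly as $U\downarrow\Us$.
\end{itemize}
\end{proposition}

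\begin{proof}
(i) Let $\chi$ be smooth, even, nonincreasing in $|x|$, equal to $1$ near $0$ and supported in $[-1,1]$. Let $w_n$ solve the field equation in $\Omega$ with input $U\chi(x/n)$ and zero datum, and set $h_n(U,y):=w_n(0,y,n)$. Comparison gives \eqref{window} and the Lipschitz bound. It also shows that $w_n\le V_U$ and that $w_n$ is nondecreasing in $t$ and $n$. Since $w_n(0,y,T)\to w(y,T;U)$ for each $T$, we get $h_n\uparrow V_U$.

(ii) The function $g(U)+U$ is nondecreasing, so $g(U^-)\le g(U)\le g(U^+)$. Maximality gives $g({\Us}^-)\ge0$ if $\Us>0$, and $g({\Us}^+)\le0$ if $\Us<1$. Since $g(0)=0$ and $g(1)\le0$, we obtain $g(\Us)=0$ in all cases, and $g({\Us}^+)=0$ if $\Us<1$. The limit of $V_U$ as $U\downarrow\Us$ then solves the same differential equation as $\Vs$, with the same Cauchy data at $y=0$.
\end{proof}

\section{Averaging and the limit for large diffusion on the road}\label{sec3}

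For $\alpha>0$ we introduce the one-sided averages
\[
\A_\pm w(x):=\int_0^\infty\alpha e^{-\alpha h}\,w(x\mp h)\,dh.
\]
They commute with the linear terms of \eqref{sys}. On monotone functions, both the diffusion in $x$ and the failure to commute with $f$ are controlled by a first derivative.

\begin{lemma}\label{lem}
Let $w:\R\to[0,1]$ be nonincreasing and let $W=\A_\pm w$. Then $W$ is Lipschitz and nonincreasing, $\pm(W-w)\ge0$, and
\[
\pm W''\le\alpha|W'|\ \text{ in distributions},\qquad \pm\big(f(W)-\A_\pm f(w)\big)\le\frac M\alpha|W'|\ \text{ a.e.}
\]
\end{lemma}

\begin{proof}
Consider the upper sign. Clearly $W\ge w$ and $W'=\alpha(w-W)$. Hence $W''=\alpha(w'-W')\le\alpha|W'|$. The function $\hat f(s):=f(s)-s\min f'$ is nondecreasing and $M$-Lipschitz in $[0,1]$. Since $w(x-h)\ge w(x)$ for $h>0$, we have $\A_+\hat f(w)\ge\hat f(w)$. Therefore
\[
f(W)-\A_+f(w)=\hat f(W)-\A_+\hat f(w)\le\hat f(W)-\hat f(w)\le M(W-w)=\frac M\alpha|W'|.
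\]
For the lower sign, replace $w(x)$ by $1-w(-x)$ and $f(s)$ by $-f(1-s)$.
\end{proof}

From now on $\alpha:=\sqrt{M/d}$, so that $K=d\alpha+M/\alpha$.

\begin{proposition}\label{prav}
Let $(u,v)$ take values in $[0,1]$ and be nonincreasing in $x$, and let $(\tilde u,\tilde v)=(\A_+u,\A_+v)$. Assume that this pair is locally Lipschitz for $t>0$ and has an a.e.\ limit as $t\downarrow0$, that $\tilde v_{yy}$ is locally bounded, and that
\begin{equation}\label{avin}
\begin{aligned}
\tilde u_t-D\tilde u_{xx}&\ge\mu(\tilde v(x,0,t)-\tilde u), &\qquad \tilde v_t-d\tilde v_{yy}&\ge\A_+f(v),\\
-d\tilde v_y(x,0,t)&\ge\nu(\tilde u-\tilde v(x,0,t)), & \B\tilde v(x,L,t)&\ge0,
\end{aligned}
\end{equation}
the first inequality being in distributions. Then $(\tilde u,\tilde v)(x-Kt,y,t)$ is a supersolution of \eqref{sys}. If $\A_+$ is replaced by $\A_-$ and the inequalities are reversed, then $(\tilde u,\tilde v)(x+Kt,y,t)$ is a subsolution.
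\end{proposition}

\begin{proof}
The shift does not affect the boundary conditions. It adds $K|\tilde u_x|\ge0$ to the left-hand side of the road inequality. In the field, Lemma \ref{lem} gives
\[
\tilde v_t-K\tilde v_x-d\Delta\tilde v\ge\A_+f(v)+(K-d\alpha)|\tilde v_x|\ge f(\tilde v)+\Big(K-d\alpha-\frac M\alpha\Big)|\tilde v_x|=f(\tilde v).
\]
The weak formulation follows by integrating by parts separately in $x$ and in $y$. For subsolutions all the signs are reversed.
\end{proof}

Inequalities \eqref{avin} are what one obtains by applying $\A_+$ to a supersolution of \eqref{lim}, written in the variable $x=\sqrt D\,X$. We can now give the

\medskip
\noindent\emph{Proof of Theorem \ref{th1}.}
The averages of $(u^\infty,v^\infty)(x/\sqrt D,y,t)$ satisfy \eqref{avin} with equalities. They have the required regularity by Proposition \ref{prlim}; note that $\tilde u_{xx}$ is bounded for $t\ge\tau>0$, hence so is $\tilde u_t$. Moreover $\A_-\one_{\{x<0\}}\le\one_{\{x<0\}}\le\A_+\one_{\{x<0\}}$. By Propositions \ref{prav} and \ref{prcp}, the step solution of \eqref{sys} lies between the two shifted averages. Using the monotonicity in $X$ we obtain, for all $t,h>0$,
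\begin{equation}\label{sand}
u^\infty\Big(\frac{x+Kt+h}{\sqrt D},t\Big)-e^{-\alpha h}\le u(x,t)\le u^\infty\Big(\frac{x-Kt-h}{\sqrt D},t\Big)+e^{-\alpha h},
\end{equation}
and the same for $v$. Take $x=ct$ and $h=\eta t$, with $\eta>0$ arbitrarily small, and let $t\to\infty$. The right inequality gives $c^\pm\le\ell^\pm\sqrt D+K$ and the left one gives $c^\pm\ge\ell^\pm\sqrt D-K$. In particular $\ell^\pm$ is finite. \hfill\qedsymbol

\section{Supersolutions moving at bounded speed}\label{sec4}

In this section we prove Theorem \ref{th2}(ii). We may assume $\Us<1$: if $\Us=1$, then $\Vs(0)=1$ and ${\Vs}'(0)=0$, so $\Vs\equiv1$ and there is nothing to prove.

\begin{proposition}\label{prsup}
For all $\e,D>0$, Problem \eqref{sys} has a nonnegative supersolution which depends only on $\xi=x-(K+\e\sqrt D)t$ and $y$, is nonincreasing in $\xi$, equals $(1,1)$ for $\xi\le0$, and tends to $(\Us,\Vs)$ as $\xi\to+\infty$, locally uniformly in $y$.
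\end{proposition}

\begin{proof}
Since $\Us$ maximizes $G$, the function
\[
Q(U):=\Big(2\mu\big(G(\Us)-G(U)\big)+\e^2(U-\Us)^2\Big)^{1/2}
\]
satisfies $Q(U)\ge\e(U-\Us)>0$ in $(\Us,1]$, and it is locally Lipschitz there. Let $p=1$ for $X\le0$, and let $p$ solve $p'=-Q(p)$ for $X>0$ as long as $p>\Us$. If $p$ reaches $\Us$, we continue it by this constant. Then $p\in C^1(0,\infty)$ and $p(+\infty)=\Us$. Almost everywhere in $\{\Us<p<1\}$,
\[
-p''-\e p'=\mu g(p)-\e^2(p-\Us)+\e Q(p)\ge\mu g(p).
\]
The same inequality holds where $p=\Us$, since $g(\Us)=0$. At $X=0$ the derivative $p'$ jumps downwards. Define
\[
W(X,y):=1\ \text{ for } X\le0,\qquad W(X,y):=V_{p(X)}(y)\ \text{ for } X>0.
\]
The function $W$ is nonincreasing in $X$, though possibly discontinuous, and
\[
-p''-\e p'\ge\mu(W(X,0)-p)\quad\text{in distributions on }\R.
\]
For each $X$ we have $-dW_{yy}=f(W)$, $-dW_y(X,0)=\nu(p-W(X,0))$ and $\B W(X,L)\ge0$.

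Let $(u,v)=(p,W)(x/\sqrt D-\e t,y)$. Its average $(\tilde u,\tilde v)$ is Lipschitz, and $\tilde v_t=-\e\sqrt D\,\tilde v_x\ge0$. Hence \eqref{avin} holds, and Proposition \ref{prav} provides the supersolution. Its limit at $+\infty$ is given by Proposition \ref{prV}(ii).
\end{proof}

A datum which vanishes for large $x$ lies below a translate of this supersolution. Given $c>K$, we choose $\e$ such that $K+\e\sqrt D<c$ and obtain Theorem \ref{th2}(ii).

\section{Compactly supported barriers and the equal-area rule}\label{sec5}

We now show that the levels below $\Us$ move at a speed of order $\sqrt D$. By \eqref{window}, it suffices to construct a barrier on the road.

\begin{proposition}\label{prsub}
Let $0\le s<\Us$. There are $b\in(s,\Us)$ and positive constants $n,X_0,\e,D_0$ with the following property. If $D\ge D_0$, $t_1>n$, and a solution of \eqref{sys} satisfies
\begin{equation}\label{start}
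u>b\quad\text{for } |x|\le X_0\sqrt D,\quad t_1-n\le t\le t_1,
\end{equation}
then $u>b$ for $t\ge t_1$ and $|x|\le\e\sqrt D\,(t-t_1)$.
\end{proposition}

\begin{proof}
Set $g_n(U):=h_n(U,0)-U-1/n$ and $G_n(U):=\int_0^Ug_n$. By dominated convergence, $G_n\to G$ uniformly. Since $\Us$ is the smallest maximizer of $G$, we can fix $n$ such that $G_n(\Us)>\max_{[0,s]}G_n$. By Sard's theorem there is a regular value $m$ of $G_n$ strictly between these two numbers. Let $b$ be the first point where $G_n=m$. Then
\[
s<b<\Us,\qquad g_n(b)>0,\qquad G_n<m\ \text{ in }[0,b).
\]
The solution of $p''+\mu g_n(p)=0$, $p(0)=b$, $p'(0)=0$ satisfies $(p')^2=2\mu(m-G_n(p))$. It therefore decreases and reaches $0$ at some finite $X_0>0$. We extend it by $b$ for $X<0$ and by $0$ for $X>X_0$, and call $P$ its Lipschitz constant. Choose $\e$ and $D_0$ such that
\begin{equation}\label{small}
\e P+\mu e^{Mn}\rho<\frac\mu n,\qquad\text{where }\rho:=Pn\big(\e+D_0^{-1/2}\big),
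\end{equation}
and define
\[
\underline u(x,t):=p\big(|x|/\sqrt D-\e(t-t_1)_+\big).
\]
We claim that $u>\underline u$ for $t\ge t_1-n$, which gives the result.

The strong maximum principle gives $u>0$ for $t\ge t_1-n$, so the claim holds up to $t_1$ by \eqref{start}. Suppose it fails. Since $\underline u(\cdot,t)$ has compact support, there is a first contact point $(x_*,t_*)$, with $t_*>t_1$ and $U_*:=u(x_*,t_*)\in(0,b]$. At this point
\begin{equation}\label{touch}
u_t-Du_{xx}\le\e P+\mu g_n(U_*).
\end{equation}
Indeed, if $U_*<b$, then $\underline u$ is $C^2$ near the point and $\underline u_t-D\underline u_{xx}=-\e p'-p''$. If $U_*=b$, then $\underline u$ is $C^1$ near the point, with zero gradient there, and $\underline u(\cdot,t_*)$ is constant on at least one side of $x_*$. Thus $u_t\le0\le u_{xx}$, and \eqref{touch} follows from $g_n(b)>0$.

On the other hand, $u\ge\underline u\ge(U_*-\rho)_+$ in $[x_*-n,x_*+n]\times[t_*-n,t_*]$. Proposition \ref{prV}(i) gives $v(x_*,0,t_*)\ge h_n(U_*,0)-e^{Mn}\rho$. Hence, at the contact point,
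\[
u_t-Du_{xx}=\mu(v-u)\ge\mu g_n(U_*)+\frac\mu n-\mu e^{Mn}\rho.
\]
This contradicts \eqref{small} and \eqref{touch}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{th2}.}
Part (ii) was proved in Section \ref{sec4}. It gives $c^+(s,D)\le K$ for $s\ge\Us$ and all $D$, so $\ell^\pm(s)=0$ by Theorem \ref{th1}.

Let $s<\Us$. If $\liminf_{t\to\infty}u\ge\Us$ locally uniformly, then \eqref{start} holds for large $t_1$. The solution starting from $(1,1)$ stays above the steady state $(\Us,\Vs)$. By continuous dependence, \eqref{start} thus holds with $t_1=n+1$ for every datum which equals $1$ in a large enough ball. Proposition \ref{prsub} gives (i), with $\e/2$ in place of $\e$. It applies in particular to a translate of the step solution. Hence $c^-(s,D)\ge\e\sqrt D/2$ for large $D$, and $\ell^+(s)\ge\ell^-(s)>0$. \hfill\qedsymbol

\section{Strong Allee effect in the half-plane}\label{sec6}

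Throughout this section we assume \eqref{bist}. We begin with the solutions $V:[0,\infty)\to[0,1]$ of $-dV''=f(V)$, along which $e:=\frac d2(V')^2+F(V)$ is constant. If $0<e<F(1)$, then after at most one turning point $V$ decreases and crosses $0$. The solution also leaves $[0,1]$ if $e>F(1)$, or if $e=F(1)$ and $V'<0$. Only two cases remain:
\begin{equation}\label{cases}
e\le0,\quad V\le\beta,\quad d|V'|\le j_-(V);\qquad\text{or}\qquad e=F(1),\quad dV'=j_+(V).
\end{equation}
Moreover, if $V<\beta$ and $V(+\infty)=0$, then $e=0$, and therefore
\begin{equation}\label{decay}
V\equiv0\qquad\text{or}\qquad dV'=-j_-(V)<0.
\end{equation}
Set
\[
U_f:=\max_{0\le r\le\beta}\Big(r+\frac{j_-(r)}\nu\Big).
\]
Since $j_-(r)$ is of order $\sqrt{\beta-r}$ near $\beta$, we have $U_f>\beta$ and the maximum is attained below $\beta$.

\begin{proposition}\label{prI}
If $0<U\le\min\{U_f,1\}$, then $V_U$ decreases to $0$, $V_U(0)<\beta$ and $g(U)<0$. If $U_f<U<1$, then $V_U$ increases to $1$ and $g(U)>0$; if $U_f<1$, also $V_1\equiv1$. The function $I$ is continuous, increasing, negative for small $\nu$, and it has a zero if and only if \eqref{area} holds. Finally, $\Us=1$ if $\nu>\nu_c$ and $\Us=0$ if $\nu\le\nu_c$.
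\end{proposition}

\begin{proof}
Let $0<U\le\min\{U_f,1\}$ and let $\sigma<\beta$ be the smallest root of $\sigma+j_-(\sigma)/\nu=U$. The solution of $dV'=-j_-(V)$, $V(0)=\sigma$ solves \eqref{robin} and decreases to $0$. It lies above $V_U$, so \eqref{decay} applies to $V_U$. Then $V_U(0)$ is a root of the same equation, and $V_U(0)=\sigma$.

Let $U>U_f$. The first case of \eqref{cases} would give $U=V_U(0)-dV_U'(0)/\nu\le U_f$. So the second one holds, and $V_U(0)\ge U>\beta$ is a root of $s-j_+(s)/\nu=U$. The left-hand side is increasing in $[\beta,1]$, so this root is unique. This proves the first assertions, and shows that
\[
V_U(0)=\min\{s:\Theta(s)\ge U\},\qquad
\Theta(s):=\max\Big\{s-\frac{j_+(s)}\nu,\ \max_{0\le r\le\min\{s,\beta\}}\Big(r+\frac{j_-(r)}\nu\Big)\Big\}.
\]
The function $\Theta$ is continuous and nondecreasing, and $I(\nu)=\nu\int_0^1(s-\Theta(s))\,ds$.

If $U_f\ge1$, which is the case for small $\nu$, then $g<0$ in $(0,1]$ and $\Us=0$. Also $\Theta(s)\ge s$, strictly in $(0,\beta)$, so $I(\nu)<0$. If $U_f<1$, then $G$ first decreases and then increases, so $\Us=1$ if $G(1)>0$ and $\Us=0$ otherwise. In this case $\Theta$ maps $[0,1]$ onto itself, and
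\[
G(1)=\int_0^1\big(1-\Theta(s)\big)\,ds-\frac12=\frac{I(\nu)}\nu.
\]
The integrand in \eqref{I} is continuous and nondecreasing in $\nu$. It is strictly increasing in $\nu$ for $s$ slightly larger than $\beta$, where it is negative. As $\nu\to\infty$ it tends to $-j_-(s)$ for $s<\beta$ and to $j_+(s)$ for $s>\beta$. Hence $I(\infty)=\int_\beta^1j_+-\int_0^\beta j_-$, which concludes the proof.
\end{proof}

For $f(s)=s(1-s)(s-\theta)$, increasing $\theta$ increases $\beta$ and $j_-$ and decreases $j_+$. Moreover $\beta\to0$ as $\theta\downarrow0$ and $\beta\to1$ as $\theta\uparrow1/2$. So $I(\infty)$ changes sign exactly once, at the value $\theta_c$ mentioned in the Introduction.

Next we show that invasion takes place for every road.

\begin{proposition}\label{prinv}
\begin{itemize}
\item[(i)] Let $(U,\varphi(y))$ be a stationary subsolution with values in $[0,1]$ and $\liminf_{y\to\infty}\varphi>\theta$. The only solution with values in $[0,1]$ which lies above it for all $t\in\R$ is $(1,1)$.
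\item[(ii)] There is a continuous, compactly supported datum with values in $[0,1)$ whose solution is invading for all $D,\mu,\nu$. Every invading solution tends to $(1,1)$ uniformly in $|x|\le ct$, locally in $y$, for all $c<c_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The solution starting from $(U,\varphi)$ increases to an $x$-independent steady state. Its field component $V$ satisfies $V'(0)=0$. For large $y$ it is larger than a constant above $\theta$, hence concave, so it tends to $1$. Thus $F(V(0))=F(1)$, and the steady state is $(1,1)$. The claim follows by comparison from times tending to $-\infty$.

(ii) Let $0<c<c_1<c_2<c_0$. By \cite[Section 4]{AW} there are $r_0>0$ and a solution of $dq''+c_2q'+f(q)=0$ in $[0,r_0]$ with $q(0)\in(\theta,1)$, $q'(0)=0$, $q'<0$ in $(0,r_0]$ and $q(r_0)=0$. Extend $q$ by constants, and set $\Phi(z):=q(|z|-\rho)$ for $z\in\R^2$, with $\rho=d/(c_2-c_1)$. Let $z(t)$ move with speed at most $c_1$ in the half-plane $\Pi:=\{y\ge\rho+r_0\}$. Then $(0,\Phi(\cdot-z(t)))$ is a subsolution, because where $0<\Phi<q(0)$ its field component satisfies
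\[
v_t-d\Delta v-f(v)\le(c_1+d/\rho-c_2)|q'|=0.
\]
Suppose that $v(\cdot,t_0)\ge\Phi(\cdot-z_0)$ for some $z_0\in\Pi$. Then $v(\cdot,t)\ge\Phi(\cdot-z)$ for all $z\in\Pi$ with $|z-z_0|\le c_1(t-t_0)$. Every limit solution along $(x_n,t_n)$ with $|x_n|\le ct_n$ therefore lies above $(0,q(r_0-y))$. This pair is a stationary subsolution, so the limit solution is $(1,1)$ by (i). The argument applies to the datum $(0,\Phi(\cdot-z_0))$ and, with $t_0$ large, to every invading solution.
\end{proof}

It remains to show that, when $\nu>\nu_c$, one number $\ell$ governs all the levels of all the solutions in Theorem \ref{th3}. We obtain it from the following alternative.

\begin{proposition}\label{pralt}
Let $\nu>\nu_c$. For every $c>0$, one of the following statements holds for all $D>0$ and all the solutions considered in Theorem \ref{th3}(i):
\begin{itemize}
\item[(a)] $(u,v)\to(0,0)$ uniformly in $|x|\ge c't$, for every $c'>c\sqrt D+K$;
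\item[(b)] $(u,v)\to(1,1)$ uniformly in $|x|\le c't$, locally in $y$, for every $0<c'<c\sqrt D-K$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an iteration.} Let $a:\R\to[0,1]$ be Lipschitz and nonincreasing, and let $R\in[1,\infty]$. Consider $v_t-dv_{yy}=f(v)$ in $0<y<R$, with input $a(X-ct)$ and with $v=0$ at $y=R$ if $R<\infty$. The solutions which start from $0$ at time $-T$ increase, as $T\to\infty$, to the smallest nonnegative solution defined for all $t\in\R$. By minimality it has the form $W_R[a](X-ct,y)$.

By comparison, $W_R[a]$ is nonincreasing in $X$, nondecreasing in $a$ and in $R$, and
\begin{equation}\label{WV}
W_R[a](X,\cdot)\le V_{a(X)}.
\end{equation}
It is continuous along increasing sequences $(a_n,R_n)$ with $a_n$ uniformly Lipschitz, because this is true for each fixed $T$ and increasing limits commute.

Let $\Gamma$ be the kernel such that $\Gamma*h$ is the bounded solution of $-p''-cp'+\mu p=\mu h$. It is a Lipschitz probability density with $\Gamma'\in L^1$. Since $\nu>\nu_c$, we have $U_f<1$. Fix $b\in(U_f,1)$, let $a_0(X):=b\min\{1,(-X)_+\}$, and define
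\[
a^R_0:=a_0,\qquad a^R_{n+1}:=\max\Big\{a_0,\ \Gamma*W_R[a^R_n](\cdot,0)-\frac1R\Big\}.
\]
These functions are uniformly Lipschitz, nonincreasing in $X$, and nondecreasing in $n$ and $R$. Moreover $a_n^R\uparrow a_n^\infty$ as $R\to\infty$. The limit $a:=\lim_na_n^\infty$ satisfies
\[
a=\max\{a_0,\bar a\},\qquad\text{where }\bar a:=\Gamma*W(\cdot,0),\quad W:=W_\infty[a].
\]
As $X\to\pm\infty$, $W(X,\cdot)$ converges monotonically to solutions $W_\pm$ of \eqref{robin} with $U=a_\pm:=a(\pm\infty)$.

At $-\infty$ we have $a_-\ge b$ and $a_-\ge W_-(0)\ge V_{a_-}(0)$. Hence $g(a_-)\le0$, and Proposition \ref{prI} gives $a_-=1$ and $W_-\equiv1$. At $+\infty$ we have $a_+=W_+(0)$, that is, $W_+'(0)=0$. If $a_+<U_f$, then \eqref{WV} and \eqref{decay} give $W_+\equiv0$ and $a_+=0$. If $a_+\ge U_f>\beta$, then \eqref{cases} gives $a_+=1$. So either $a(+\infty)=0$ or $a\equiv1$.

\emph{Step 2: if $a(+\infty)=0$, then (a) holds.} Since $\bar a\le a$, the pair $(\bar a,W)(X-ct,y)$ is a supersolution of \eqref{lim}. Proposition \ref{prav} turns it into a supersolution of \eqref{sys} which travels at speed $c\sqrt D+K$. It tends to $(1,1)$ at $-\infty$, locally uniformly in $y$, so a translate lies above the initial datum. It tends to $(0,0)$ at $+\infty$ uniformly in $y$, by \eqref{WV} and because $V_U\le U$ for $U\le U_f$. Using also the reflection $x\mapsto-x$, we get (a).

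\emph{Step 3: if $a\equiv1$, then (b) holds.} There are $n\ge1$ and $R<\infty$ such that $p:=a_n^R$ satisfies $p(0)>b$. Since $a_0\le b$ and $a_0=0$ for $X\ge0$, we have
\[
p=\Big(\Gamma*W_R[a^R_{n-1}](\cdot,0)-\frac1R\Big)_+,\qquad\text{hence}\qquad -p''-cp'+\mu p\le\mu W_R[p](\cdot,0)
\]
in distributions. Thus $(p,W_R[p])(X-ct,y)$ is a subsolution of \eqref{lim} in the hostile strip of width $R$. By induction and \eqref{WV}, all the $a_k^R$ vanish for large $X$, and so does $W_R[p]$. Both components are bounded by some $\vartheta<1$. Indeed $p\le1-1/R$, and $W_R[p]$ lies below the smallest equilibrium of that strip with input $1$, which cannot take the value $1$.

Let $0<c'<c''<c\sqrt D-K$. Let $(u^1,v^1)$ be the solution in the half-plane with datum $\vartheta\one_{\{x<0\}}(1,\one_{\{y\le R\}})$. It is a supersolution in the hostile strip. Proposition \ref{prav} and comparison give a constant $C$ such that
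\[
u^1\ge b\quad\text{for } x\le(c\sqrt D-K)t-C.
\]
By \eqref{window}, every limit solution of $(u^1,v^1)$ along $(x_n,t_n)$ with $x_n\le c''t_n$ lies above $(b,V_b)$. This pair is a stationary subsolution, since $g(b)>0$. By Proposition \ref{prinv}(i), $(u^1,v^1)\to(1,1)$ uniformly in $x\le c''t$, locally in $y$.

Fix $T$ such that $u^1$ and $v^1$ exceed $\vartheta$ at time $T$ for $0\le x\le c''T$, $0\le y\le R$. By continuous dependence, this remains true if the datum is set to $0$ for $x<-\rho$, with $\rho$ large. Translations and reflections then give the following property. If $r\ge\rho$ and both components of a solution are at least $\vartheta$ for $|x|\le r$, $y\le R$ at some time, then $T$ units of time later the same is true for $|x|\le r+c''T$, $y\le R$.

An invading solution satisfies this hypothesis at some time, and we can iterate. Therefore each of its limit solutions along $(x_n,t_n)$ with $|x_n|\le c't_n$ lies above $\vartheta(1,\one_{\{y\le R\}})$ at a sequence of times tending to $-\infty$. Comparison with $(u^1,v^1)$ shows that this limit solution is $(1,1)$.
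\end{proof}

\noindent\emph{Proof of Theorem \ref{th3}.}
Proposition \ref{prinv}(ii) gives the existence of invading data and the convergence to $(1,1)$ for $c<c_0$.

If $\nu\le\nu_c$, we take $\ell=0$. Then $\Us=0$, and the convergence to $(0,0)$ follows from Proposition \ref{prsup}. It is uniform in $y$ because $V_U\le U$ for small $U$.

If $\nu>\nu_c$, let $\ell$ be the infimum of the $c>0$ for which alternative (a) holds. It is finite, since \eqref{exp} excludes (b) for large $c$. Alternative (b) holds for all $c<\ell$, and (i) follows. Finally $\Us=1$, so by Theorem \ref{th2}(i) we have $\ell\sqrt D+K\ge\e\sqrt D$ for some $\e>0$ and all large $D$. Hence $\ell>0$. \hfill\qedsymbol

\section{Other reactions and shear flows}\label{sec7}

We first locate the results of \cite{BRR,T,Die} within Theorem \ref{th2}.

\begin{proposition}\label{prex}
\begin{itemize}
\item[(i)] In the half-plane or in the reflecting strip, if $f\ge0$ in $[0,1]$ and $f>0$ in some interval $(\theta,1)$, then $\Us=1$.
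\item[(ii)] In the hostile strip, if $f'(0)/d>(\pi/2L)^2$, then $\Us>0$.
\item[(iii)] In the hostile strip, if $f=0$ in $[0,\theta]$ and $\nu L/(d+\nu L)\le\theta$, then $\Us=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The function $V_U$ is concave, and it is bounded in a half-line or satisfies $V_U'(L)=0$. So $\nu g(U)=dV_U'(0)\ge0$. Equality forces $V_U\equiv U$ and $f(U)=0$. Hence $G$ is nondecreasing, and increasing in $(\theta,1)$.

(ii) If $\Us=0$, then $V_U\to0$ uniformly as $U\downarrow0$, by Proposition \ref{prV}(ii). Testing \eqref{robin} with $\cos(\pi y/2L)$ gives, for small $U>0$,
\[
\nu g(U)=\int_0^L\Big(f(V_U)-\frac{d\pi^2}{4L^2}V_U\Big)\cos\frac{\pi y}{2L}\,dy>0.
\]
This contradicts $\Us=0$.

(iii) The function $U\nu(L-y)/(d+\nu L)$ takes values in $[0,\theta]$ and solves \eqref{robin}. Hence $g(U)<0$ for all $U>0$.
\end{proof}

By (i), the square root law holds in the half-plane and in the reflecting strip for all KPP, weak Allee and ignition reactions. By (ii), it holds for the low levels in the strip of \cite{T} without any KPP or monotonicity assumption on $f$; when there are several steady states, \eqref{G} selects the one which the road carries. By (iii), the conclusion of \cite{Die} can fail for ignition reactions once the far side of the strip is hostile.

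Lemma \ref{lem} does not involve the road, and it also applies to
\begin{equation}\label{shear}
v_t+A\,q(y)\,v_x=\Delta v+f(v)\qquad\text{in }\R\times\omega.
\end{equation}
Here $A>0$, $q\in C^1(\overline\omega)$, and $\omega$ is a flat torus or a smooth bounded domain with Neumann conditions. Fix $y_0\in\omega$. For the solution with datum $\one_{\{x<0\}}$, define $c^\pm(s,A)$ as in Definition \ref{def}, using $v(ct,y_0,t)$ and letting $c$ range over $\R$.

\begin{theorem}\label{th4}
Assume \eqref{f}. For every $s\in[0,1)$ there are $\lambda^\pm(s)\in\R$ such that
\[
\big|c^\pm(s,A)-\lambda^\pm(s)A\big|\le2\sqrt M\qquad\text{for all } A>0.
\]
\end{theorem}

\begin{proof}
In the variable $X=x/A$, equation \eqref{shear} becomes $v_t+qv_X=\delta v_{XX}+\Delta_yv+f(v)$ with $\delta=A^{-2}$. Let $v^\delta$ be its step solution and $\gamma^\pm(\delta)$ the speeds of the level $s$. They are finite, since $v^\delta\le e^{-X+Ct}$ and $1-v^\delta\le e^{X+Ct}$ for large $C$.

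Let $\eta>0$, and use the averages with $\alpha=\sqrt{M/\eta}$. The computation of Proposition \ref{prav}, with $\eta$ in place of $d$, shows that $(\A_\pm v^\delta)(X\mp2\sqrt{M\eta}\,t,y,t)$ are a supersolution and a subsolution of the equation with coefficient $\delta+\eta$. Arguing as for \eqref{sand}, we get
\[
|\gamma^\pm(\delta+\eta)-\gamma^\pm(\delta)|\le2\sqrt{M\eta}.
\]
Hence $\gamma^\pm(\delta)$ has a limit $\lambda^\pm(s)$ as $\delta\downarrow0$, and $|\gamma^\pm(\delta)-\lambda^\pm(s)|\le2\sqrt{M\delta}$. It remains to multiply by $A$.
\end{proof}

For ignition reactions, $c^\pm(s,A)$ is the speed of the travelling front \cite{Ro}. In that case Hamel and Zlato\v{s} \cite{HZ} proved that the speed divided by $A$ converges, under a nondegeneracy assumption on $q$. Theorem \ref{th4} needs no such assumption, allows every reaction, and bounds the error.

\end{document}
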